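# Sharper Parameters from Noisy Data: Attractors with Ghost Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cost function is introduced which recovers both parameters of the Hénon map from one noisy time series faster than the usual $N^{-1/2}$ law. A wrong parameter value turns tangencies of the attractor into complex "ghost" orbits, and an explicit polynomial detects visits to them through normally distributed noise. For every $\kappa>0$, the error is proved to fall below $N^{-1+\kappa}$ on a set of parameters of positive measure, at any fixed noise level below a positive threshold. The invariant measure of the model is never computed.

PACS numbers: 05.45.Tp, 05.45.-a, 02.50.Tt

How accurately can the parameters of a chaotic map be found from $N$ noisy observations? Least squares does not even converge to the right value. McSharry and Smith [1] replaced it by a likelihood for successive pairs of observations, with the unknown state integrated against the invariant measure of the model. They showed numerically that this does better for the logistic, Moran-Ricker and Hénon maps, and proposed longer windows as the next step; no rate of convergence was given. Later criteria based on shadowing times and forecast skill were also assessed numerically [2]. Rigorous work gives consistency of maximum likelihood for uniformly hyperbolic systems [3], identification by random features [4], and the rate $N^{-1/2}$ for moment methods [5,6]. There are signs that more is possible. Hung [7] found that rare stretches of a non-hyperbolic orbit are extremely sensitive to a parameter, mainly in one direction, and faster scaling laws have been reported for one-dimensional maps [8]. To our knowledge, no rate better than $N^{-1/2}$ has been proved for the Hénon map. This Letter proves a rate arbitrarily close to $N^{-1}$, for both parameters at once, on the strange attractors of Benedicks and Carleson [9].

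Let the states and observations obey
$$x_{j+1}=1-ax_j^2+bx_{j-1},\qquad s_j=x_j+\eta_j,\tag{1}$$
where the $\eta_j$ are independent $N(0,\epsilon^2)$ variables and $\epsilon$ is known. The true parameter is $\theta=(a,b)\in\Theta=[1,2]\times[-1,1]$, and primes mark trial values. A *$\theta$-orbit* is a real solution of the recursion, finite or infinite, with all terms in $[-2,2]$. Write $F$ for the map $(x_j,x_{j-1})\mapsto(x_{j+1},x_j)$ and $\mathbb E$ for expectation over the noise alone.

The bias of least squares can be removed by a known device [6]. For a real polynomial $P$, put
$$\widetilde P(s)=\mathbb E\,P(s+i\eta'),\qquad\text{so that}\qquad \mathbb E\,\widetilde P(x+\eta)=P(x).\tag{2}$$
Here $\eta'$ is an independent copy of the noise, and the identity holds because every positive power of $\eta_j+i\eta'_j$ has mean zero. Apply (2) to $(x_{j+1}-1+a'x_j^2-b'x_{j-1})^2$ and average over $j$. The resulting corrected cost $C_0(\theta')$ has as its expectation the average of $[(a'-a)x_j^2-(b'-b)x_{j-1}]^2$. A parameter error $\delta$ shifts $\nabla C_0$ by order $\delta$, against fluctuations of order $N^{-1/2}$. To do better, one needs a statistic whose mean moves by much more than $\delta$.

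Folds of the attractor suggest one. A change of size $\delta$ can remove an arc of length about $\sqrt\delta$ from the tip of a fold. The orbits so pruned survive as complex solutions of the recursion [10]; borrowing a term from semiclassical physics [11], we call them *ghosts*. A trial parameter is wrong if the data visit one of its ghosts.

To recognise such visits, define
$$M(y,\beta)=\begin{pmatrix}y&\beta\\1&0\end{pmatrix},\qquad K_{i,j}(y;\beta)=\big[M(y_j,\beta)\cdots M(y_i,\beta)\big]_{11},\tag{3}$$
with $K_{j+1,j}=1$. If $\Delta_{j+1}=y_j\Delta_j+\beta\Delta_{j-1}$ for $-m\le j\le n$, Cramer's rule for this tridiagonal system gives
$$K_{-m,n}\,\Delta_0=K_{-m,-1}\,\Delta_{n+1}+(-\beta)^{m+1}K_{1,n}\,\Delta_{-m-1}.\tag{4}$$
The difference $\Delta=x-z$ of two solutions with parameter $\theta'$ satisfies such a system, with $y=-a'(x+z)$ and $\beta=b'$. The determinant $K$ is then the classical Bezoutian. If $x$ is real and $z$ is a ghost, $\Delta_0$ cannot vanish, so (4) bounds $K$ on *every* real orbit of the trial model.

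Call a *template* any function of $L$ consecutive observations of the form
$$g=\operatorname{clip}\big(\rho\,\widetilde{P^k}\big),\qquad P(x)=\operatorname{Im}K_{1,L}\big(-a''(x+z);b''\big).\tag{5}$$
Here $P$ is regarded as a real polynomial in $x$, and "clip" truncates to $[-1,1]$. The ranges are $1\le L,k\le\log^2N$, $\theta''\in\Theta$, $0\le\rho\le1$, and $z\in\mathbb C^L$ with $|z_j|\le3$. Let $\bar g$ be the average of $g(s_{i+1},\dots,s_{i+L})$ over $1\le i\le N-L-1$. Let $g^*(\theta')$ be the maximum of $\mathbb E\,g(x_1+\eta_1,\dots,x_L+\eta_L)$ over all $\theta'$-orbits $x_0,\dots,x_{L+1}$. The *ghost cost function* is
$$C_{\rm G}(\theta')=\sup_g\,\big[\bar g-g^*(\theta')\big].\tag{6}$$
With $t_N=N^{-1/2}\log^6N$, the accepted parameters are
$$\mathcal A_N=\{\theta'\in\Theta:\ |\nabla C_0(\theta')|\le t_N,\ \ C_{\rm G}(\theta')\le t_N\}.\tag{7}$$
This set is compact, since each $g^*$ is upper semicontinuous. The estimate $\hat\theta_N$ is its point of smallest $a'$, with ties broken by smallest $b'$. If $\mathcal A_N$ is empty, any value is returned.

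*For every $\kappa>0$ there is a $b_0>0$ such that, for each $0<b<b_0$, the following holds for a set of $a$ of positive Lebesgue measure. The map has a strange attractor with Sinai-Ruelle-Bowen (SRB) measure $\mu$. There is an $\epsilon_0>0$ such that, for $0<\epsilon\le\epsilon_0$, for $\mu$-almost every initial state and almost every realisation of the noise,*
$$|\hat\theta_N-\theta|\le N^{-1+\kappa}\quad\text{for all large }N.\tag{8}$$

The bound (8) is our main result. The noise level stays fixed as $N$ grows, and the estimator depends on neither $\kappa$ nor the set of good parameters.

We derive (8) from a criterion that applies for any $0<|b|<1$. Let $p$ be a saddle fixed point with multipliers $\lambda_u<-1$ and $\lambda_s=-b/\lambda_u$, and set
$$d=\frac{\log|\lambda_u|}{\log(1/|\lambda_s|)}\in(0,1).$$
Call an SRB measure $\mu$ on $[-2,2]^2$ *admissible* if it has two properties. Correlations of Lipschitz functions decay at a fixed exponential rate, and the unstable manifolds of a set of points of positive measure meet $W^s(p)$. By uniform boundedness, the constant in the decay may be taken proportional to the two Lipschitz norms.

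A *tangency* is a bi-infinite $\theta$-orbit $c$, tending to $p$ as $j\to-\infty$, whose variational equation
$$(\mathcal Le)_j:=e_{j+1}+2ac_je_j-be_{j-1}=0\tag{9}$$
has a solution with $e_0=1$ and $e_j\to0$ as $|j|\to\infty$. Let $v$ be the solution with $v_0=0$ and $v_1=1$, and write $V_j=(v_{j+1},v_j)$. The tangency is *$\sigma$-regular* if, for some $\lambda>0$,
$$\inf_{j\ge0}e^{-\lambda j}|V_j|>0\qquad\text{and}\qquad\int\chi^+d\nu\le(1+\sigma)\lambda\tag{10}$$
for every limit $\nu$ of the empirical measures of its forward orbit. Here $\chi^+$ is the positive part of the largest Lyapunov exponent. Define $w_j=(-b)^{-j}e_j$ and, for a direction $\tau=(\tau_a,\tau_b)$, the Melnikov sums
$$Q=\sum_jw_je_j^2,\qquad S(\tau)=\sum_jw_j(\tau_a+\tau_b\,a\,c_{j-1}).\tag{11}$$
Their convergence is shown below. We say that $\tau$ *destroys* the tangency if $QS(\tau)<0$.

The criterion is as follows. *Let $0<\kappa<1$ and $\sigma=\kappa^2/1000$, and let $\mu$ be admissible. Suppose that every nonzero direction in a closed cone $\mathcal C$ destroys at least one of finitely many $\sigma$-regular tangencies. Then there is an $\epsilon_0>0$ such that, for $0<\epsilon\le\epsilon_0$, almost surely for all large $N$, we have $\theta\in\mathcal A_N$ and*
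$$|\theta'-\theta|<N^{-\gamma}\quad\text{for all }\theta'\in\mathcal A_N\cap(\theta+\mathcal C),\qquad\gamma=\frac{1-\kappa}{1+2d}.\tag{12}$$

The proof takes five steps. Constants $C$, and those implied by $\lesssim$ and $\asymp$, do not depend on $N$, $\theta'$ or the orbit $x$. They depend on $\epsilon$ only in the first step.

The first step controls the noise. For any $\theta$-orbit and any $\epsilon>0$, almost surely for large $N$,
$$\sup_g|\bar g-\mathbb E\bar g|\le t_N,\qquad\sup_{\theta'}|\nabla C_0-\mathbb E\nabla C_0|\le t_N.\tag{13}$$
To see this, replace by zero each $\eta_j$ with $|\eta_j|>\log N$. Almost surely this alters no observation for large $N$, and it shifts the expectations by $o(1/N)$. As a polynomial in $(\theta'',\operatorname{Re}z,\operatorname{Im}z)$, the quantity $\widetilde{P^k}(s)$ is now bounded by $(C\log N)^{kL}$ on a fixed complex neighbourhood of their ranges. Thus $g$ is Lipschitz in its $2L+3$ continuous parameters, with constant $\exp(C\log^5N)$. A net of $\exp(C\log^7N)$ templates therefore approximates all of them to within $1/N$.

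Changing one $\eta_j$ moves $\bar g$ by at most $4L/N$. By the bounded differences inequality [12], a deviation of $t_N/2$ has probability at most $2\exp(-\log^8N/32)$. The gradient $\nabla C_0$ is affine in $\theta'$, and changing one $\eta_j$ moves its coefficients by $O(N^{-1}\log^4N)$, so the corresponding probability is at most $C\exp(-\log^4N/C)$. A union bound and the Borel-Cantelli lemma give (13).

Since $\mathbb E\bar g\le g^*(\theta)$ and $\mathbb E\nabla C_0(\theta)=0$, it follows that $\theta\in\mathcal A_N$. Moreover, $x_j^2$ and $x_{j-1}$ are linearly independent in $L^2(\mu)$. Neither vanishes identically, and a relation $x_{j-1}=\alpha x_j^2$ would force $x_j=\alpha[1+(b\alpha-a)x_j^2]^2$, giving $\mu$ finite support. By the ergodic theorem, the Hessian of $\mathbb EC_0$ has a positive definite limit for $\mu$-almost every orbit. Hence, at every noise level,
$$|\theta'-\theta|\lesssim t_N\quad\text{on }\mathcal A_N.\tag{14}$$

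It remains to reject every $\theta'\in\theta+\mathcal C$ for which $\delta=|\theta'-\theta|$ lies between $N^{-\gamma}$ and $N^{-1/3}$. By compactness of the unit vectors in $\mathcal C$, one of the tangencies satisfies $-QS(\theta'-\theta)\asymp\delta$. Call it $c$.

The second step shows that the matrix products in (3) grow hardly faster than the derivative along $c$, whatever real orbit is inserted. Let $x$ be an orbit for any parameter sufficiently near $\theta$, let $H_j$ be arbitrary complex matrices, and put $G_j=M(-a(x_j+c_j),b)+H_j$. Then, for all $n,m\ge1$,
$$\begin{aligned}\|G_n\cdots G_1\|&\lesssim e^{(1+2\sigma)\lambda n}\,e^{C\sum\|H_j\|},\\ \|G_{-1}\cdots G_{-m}\|&\lesssim|\lambda_u|^{(1+\sigma)m}\,e^{C\sum\|H_j\|}.\end{aligned}\tag{15}$$

We use the compactness argument behind the semi-uniform ergodic theorem [13]. Let $\mathcal M$ be the compact set of shift-invariant probability measures on pairs $(x,y)$ of bi-infinite $\theta$-orbits whose second marginal is one of the limits $\nu$ in (10). Consider the Lyapunov exponents of the matrices $M(-a(x_j+y_j),b)$ under $\pi\in\mathcal M$. Where $x=y$, they are those of $F$. Where $x\ne y$, the difference $x-y$ is a bounded nonzero solution of the associated linear recursion, so by Poincaré recurrence its exponent is zero. The other exponent is then $\log|b|<0$. Now set
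$$\phi_T(x,y)=\frac1T\log^+\big\|M(-a(x_T+y_T),b)\cdots M(-a(x_1+y_1),b)\big\|.$$
By subadditivity, $\int\phi_T\,d\pi$ decreases along $T=2,4,8,\dots$ to a limit of at most $(1+\sigma)\lambda$. By compactness, a single $T$ gives $\int\phi_T\,d\pi<(1+2\sigma)\lambda$ throughout $\mathcal M$.

Let $\phi(t)$ be $\phi_T$ evaluated at the $t$-th shift of $(x,c)$, with a finite $x$ extended arbitrarily in $[-2,2]$. Then
$$\sum_{t=0}^{n-1}\phi(t)\le(1+2\sigma)\lambda n+C.\tag{16}$$
Otherwise there would be counterexamples with $n\to\infty$ and parameters tending to $\theta$. A limit of their empirical measures would lie in $\mathcal M$ and contradict the choice of $T$.

Cut the product into blocks of length $T$, with at most two incomplete blocks at the ends. The block starting at $t+1$ has norm at most $\exp(T\phi(t)+C\sum\|H_j\|)$, the sum being over that block. For one of the $T$ possible offsets, the total of the $T\phi(t)$ is at most the left side of (16). This proves the first line of (15). The second follows in the same way, since the only backward limit measure of $c$ is the point mass at $p$.

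Several estimates along $c$ follow. Write $M_j=M(-2ac_j,b)$ and take $x=c$, $H_j=0$. The block bound and (10) give $\sum_{t=0}^{i-1}\phi(t)\ge\lambda i-C$. Subtracting this from (16) and using the block bound again,
$$\|M_j\cdots M_{i+1}\|\lesssim e^{\lambda(j-i)+2\sigma\lambda j},\qquad0\le i\le j.\tag{17}$$
The Wronskian of (9) is $e_jv_{j+1}-e_{j+1}v_j=(-b)^j$. Hence $(e_{j+1},e_j)=\alpha_jV_j+U_j$, with $U_j\perp V_j$ and $|U_j|=|b|^j/|V_j|$. Applying $M_{j+1}$ gives $|\alpha_{j+1}-\alpha_j|\lesssim|b|^je^{-2\lambda j}$. Since $\alpha_j\to0$, the same bound holds for $|\alpha_j|$. Therefore
$$|v_j|\lesssim e^{(1+2\sigma)\lambda j},\qquad|w_j|\lesssim e^{-(1-2\sigma)\lambda j}\qquad(j\ge0).\tag{18}$$
In the past, $M_j$ converges exponentially to the derivative at $p$. A product of $l$ consecutive such matrices thus has norm $O(|\lambda_u|^l)$, and
$$|e_j|\lesssim|\lambda_u|^{-|j|},\qquad|w_j|\lesssim|\lambda_s|^{|j|},\qquad|v_j|\asymp|\lambda_s|^{-|j|}\qquad(j\to-\infty).\tag{19}$$
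In particular, the sums (11) converge absolutely.

The window can now be fixed. Put $\gamma'=(1-\kappa/2)/(1+2d)$. Choose $n$ and $m$, constant as $N$ ranges between successive powers of two, so that
$$\Lambda:=e^{\lambda n}\asymp N^{\gamma'},\qquad|v_{n+1}|\gtrsim\Lambda,\qquad|\lambda_s|^m\asymp\Lambda^{-1}.$$
By (10), the middle condition holds for one of any two consecutive $n$. Set
$$L=m+n+1,\qquad Z=\Lambda^{1+d},\qquad\omega=\Lambda^{-7\sigma}.$$
Then $L\asymp\log\Lambda$, $|\lambda_u|^m\asymp\Lambda^d$, $|b|^m\asymp\Lambda^{d-1}$ and $\delta\lesssim\Lambda^{-1/3}$.

The third step constructs the ghost by a Lyapunov-Schmidt reduction. For large $N$, the recursion with parameter $\theta'$ has a complex solution $z_{-m-1},\dots,z_{n+1}$ with
$$a'z_j=ac_j+ue_j+r_j,\qquad|\operatorname{Im}u|\asymp|u|\asymp\sqrt\delta,\qquad\|r\|_\infty\lesssim\Lambda^{4\sigma}\delta.\tag{20}$$
Writing $\xi=ue+r$, the equation to be solved for $-m\le j\le n$ is
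$$(\mathcal Lr)_j=f_j(u,r):=(a'-a)+(b'-b)(ac_{j-1}+\xi_{j-1})-\xi_j^2.$$

First take any $f$ supported on $[-m,n]$ with $\sum w_jf_j=0$. Variation of constants solves $\mathcal Lr=f$ by
$$r_j=v_jA_j-e_jB_j,\qquad A_j=\sum_{i\le j}w_if_i=-\sum_{i>j}w_if_i,$$
where $B_0=0$ and $B_j-B_{j-1}=(-b)^{-j}v_jf_j$. Use the first form of $A_j$ for $j<0$ and the second for $j\ge0$. Then (18) and (19) give $\|r\|_\infty\lesssim\Lambda^{4\sigma}\|f\|_\infty$.

Now abbreviate $S=S(\theta'-\theta)$ and put $u_*=i\sqrt{-S/Q}$. Consider the compact convex set on which $|u-u_*|\le|u_*|/2$ and $\|r\|_\infty\le C_1\Lambda^{4\sigma}\delta$. There $\|r\|_\infty=o(\sqrt\delta)$, so for large $N$ we have $\|f(u,r)\|_\infty\lesssim\delta$ with a constant independent of $C_1$. Also
$$\sum_{j=-m}^nw_jf_j(u,r)=S-Qu^2+R(u,r),\qquad R=o(\delta).$$
Map $u$ to the square root of $(S+R)/Q$ near $u_*$. Map $r$ to the linear solution above for the forcing $f(u,r)$, with $\sum w_jf_j$ subtracted from its entry $f_0$; this is allowed because $w_0=1$. For $C_1$ large, this is a continuous map of the set into itself. At a Brouwer fixed point $\sum w_jf_j=0$, so nothing was subtracted, and (20) follows.

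The fourth step examines the polynomial attached to this ghost,
$$\ell(x)=\frac{\operatorname{Im}K_{-m,n}(-a'(x+z);b')}{Z\sqrt\delta},$$
defined for real $x$ and extended to complex arguments as a polynomial. It has three properties:
$$|\ell(x)|\lesssim\Lambda^{-1+2\sigma}/\delta\qquad\text{for every $\theta'$-orbit }x_{-m-1},\dots,x_{n+1};\tag{21}$$
$$|\ell(x)|\gtrsim1\qquad\text{for real $x$ with }\max_{-m\le j\le n}|x_j-c_j|\le2\omega;\tag{22}$$
$$|\ell(x+\zeta)|\lesssim\Lambda^{4\sigma}e^{C\sum|\zeta_j|}\qquad\text{for every $\theta$- or $\theta'$-orbit $x$ and }\zeta\in\mathbb C^L.\tag{23}$$

For (21), apply (4) to $\Delta=x-z$. The end values of $\Delta$ are bounded, while $|\Delta_0|\ge|\operatorname{Im}z_0|\gtrsim\sqrt\delta$. The matrices have the form in (15) with $\|H_j\|\lesssim\sqrt\delta$, and $L\sqrt\delta\to0$. Hence
$$\sqrt\delta\,|K_{-m,n}|\lesssim\Lambda^{d(1+\sigma)}+\Lambda^{d-1}\Lambda^{1+2\sigma}\lesssim\Lambda^{d+2\sigma},$$
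which is (21).

For (22), write the matrices as $M_j+H_j$. Here $\|H_j\|\lesssim\omega$, and the only nonzero entry of $\operatorname{Im}H_j$ is the upper left one, $-\operatorname{Im}\xi_j=O(\sqrt\delta)$. Expand the product in the $H_j$. The term with no factor $H_j$ is real. By (17) and the bound on past products, a term with $l$ such factors has imaginary part at most
$$Z\,(C\Lambda^{2\sigma})^{l+1}\,l\sqrt\delta\,\omega^{l-1}.$$
There are at most $L^l$ of these. The terms with $l\ge2$ therefore total $O(Z\sqrt\delta\,L^2\Lambda^{6\sigma}\omega)=o(Z\sqrt\delta)$. Among the terms with $l=1$, the remainder $r$ contributes $O(ZL\Lambda^{8\sigma}\delta)=o(Z\sqrt\delta)$. What is left is
$$-\operatorname{Im}u\sum_{j=-m}^nK^c_{-m,j-1}\,K^c_{j+1,n}\,e_j,$$
where $K^c$ is formed from the $M_j$.

Now $K^c_{i+1,j-1}=(-b)^{-i}(e_iv_j-v_ie_j)$, since both sides solve (9) in $j$ with the same initial values. Up to sign, the last sum therefore equals
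$$b^{m+1}v_{-m-1}v_{n+1}\sum_{j=-m}^nw_j(e_j-\beta_-v_j)(e_j-\beta_+v_j),$$
with $\beta_-=e_{-m-1}/v_{-m-1}$ and $\beta_+=e_{n+1}/v_{n+1}$. The prefactor has modulus $\gtrsim Z$. By (18) and (19), $|\beta_\pm|\lesssim\Lambda^{-1}$, while $|w_jv_j|\lesssim\Lambda^{4\sigma}$ and $|v_j|\lesssim\Lambda^{1+2\sigma}$ on the window. The sum thus tends to $Q\ne0$, proving (22).

For (23), consider the polynomial
$$J(t)=K_{-m,n}\big(-a'(x+\zeta+\operatorname{Re}z+t\operatorname{Im}z);b'\big),$$
for which $\ell(x+\zeta)=[J(i)-J(-i)]/(2iZ\sqrt\delta)$. On the disc $|t|\le1/(L\sqrt\delta)$, the bounds (15) give $|J|\lesssim Z\Lambda^{3\sigma}e^{C\sum|\zeta_j|}$. Cauchy's estimate gains a factor $L\sqrt\delta$ in the difference $J(i)-J(-i)$, and (23) follows.

The fifth step shows that the true orbit often enters the box in (22). For $\mu$-almost every orbit and large $N$, the fraction of windows that do so is
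$$\gtrsim\Lambda^{-(1+9\sigma)(1/2+d)}.\tag{24}$$

Near $p$ there are $C^1$ coordinates $(X,Y)\in[-1,1]^2$ in which $F$ acts as $(\lambda_uX,\lambda_sY)$ [14]. The unstable manifolds of an SRB measure are exhausted by the elements of a sequence of measurable partitions, on which the conditional measures have continuous positive densities [15]. Almost all points of a typical unstable manifold, by arc length, are therefore generic for $\mu$, so it shares no arc with $W^s(p)$. By admissibility and invariance, a positive measure of unstable manifolds meet $X=0$ inside the coordinate square. Each contains an arc in the square that projects onto an $X$-interval with endpoint $0$. On a smaller set of positive measure, we may fix this interval, a partition whose elements contain the arcs, and a lower bound for the densities on them. Integrating the conditional measures shows that the $X$-marginal of $\mu$ dominates a multiple of Lebesgue measure on that interval.

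The tangency passes through a point $(X_*,0)$, with $0<|X_*|<1/2$, at some fixed time $-j_0$. Let $h^2=\alpha\Lambda^{-1-9\sigma}$, with $\alpha$ a small constant. Choose $l$ with $|\lambda_s|^l\asymp h^2$, of the parity that puts $\lambda_u^{-l}X_*$ in the interval just found. The strip $|\lambda_u^lX-X_*|\le h$ then has measure
$$\gtrsim h|\lambda_u|^{-l}\asymp h^{1+2d},$$
which is the order in (24).

Take an orbit $x$ that lies in this strip at time $-j_0-l$, and put $\Delta=x-c$. For $-m\le j\le0$, the linear form of $F$ gives $|\Delta_j|\lesssim h+h^2\Lambda=o(\omega)$. At time $-j_0$, the orbit is within $O(h^2)$ of a point of the smooth curve $W^u(p)$ that is itself within $O(h)$ of $(X_*,0)$. The tangent to this curve is given by $e$. So $\Delta_j=ue_j+r_j$, now with a real $u=O(h)$ and with $r_0,r_1=O(h^2)$. Since $\mathcal Lr=-a\Delta^2$, the bound (17) gives
$$|r_j|\lesssim\Lambda^{2\sigma}e^{\lambda j}\Big[h^2+\sum_{1\le i<j}e^{-\lambda i}(h^2+r_i^2)\Big],\qquad0\le j\le n.$$
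As $h^2\Lambda^{1+4\sigma}\to0$, induction yields $|r_j|\lesssim\Lambda^{2\sigma}e^{\lambda j}h^2\le\alpha\omega$. For small $\alpha$, it follows that $|\Delta_j|\le\omega$ on the whole window.

To pass from measure to frequency, take a function $0\le\psi\le1$ on the support of $\mu$ that equals one where $\max|x_j-c_j|\le\omega$ and vanishes where this maximum exceeds $2\omega$. Its Lipschitz constant can be taken at most $\Lambda^C$. We have just shown that $\int\psi\,d\mu$ is at least of the order (24), which exceeds $N^{-1/2}$. The autocovariances of $\psi$ are bounded by $\int\psi\,d\mu$, and by exponential decay their sum beyond lag $C\log N$ is at most $1/N$. By Chebyshev's inequality, a time average over $\asymp N$ steps falls below half its mean with probability $O(N^{-1/2}\log N)$. This is summable along powers of two, and counts of visits increase with time, so (24) follows.

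The five steps now combine. Let $k$ be the smallest even integer with $k\ge12/\kappa$, so that $k\le14/\kappa$. For large $N$,
$$g=\operatorname{clip}(W),\qquad W=\Lambda^{-6\sigma k}\,\widetilde{\ell^k},$$
is a template. Put $q=6/\sigma$. By Jensen's inequality and (23), on every $\theta$- or $\theta'$-orbit,
$$\mathbb E|W|^q\lesssim\Lambda^{-2\sigma kq}\Big(\mathbb E\,e^{Ckq|\eta_1+i\eta_1'|}\Big)^L.$$
The bracket tends to one as $\epsilon\to0$, and $L\asymp\log\Lambda$. There is thus an $\epsilon_0>0$, independent of $N$ and $\theta'$, below which $\mathbb E|W|^q\lesssim\Lambda^{-\sigma kq}\lesssim1/N$. Clipping changes $W$ by at most $|W|^q$, so by (2),
$$\mathbb E\,g(x+\eta)=\Lambda^{-6\sigma k}\,\ell(x)^k+O(1/N).$$

Since $\gamma'-\gamma\ge\kappa/6$, the bound (21) gives $|\ell|\lesssim N^{-\kappa/12}$ on all $\theta'$-orbits. Hence $g^*(\theta')\lesssim1/N$. On the true orbit $\ell^k\ge0$, so (22) and (24) give
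$$\mathbb E\bar g\gtrsim\Lambda^{-6\sigma k-(1+9\sigma)(1/2+d)}\gtrsim N^{-1/2+\kappa/10}.$$
The last inequality holds because $6\sigma k+\tfrac12(1-\tfrac\kappa2)(1+9\sigma)\le\tfrac12-\tfrac\kappa{10}$. By (13), $C_{\rm G}(\theta')>t_N$ for large $N$, uniformly over the $\theta'$ in question. This proves (12).

It remains to exhibit attractors that meet the criterion. We use the following results of Benedicks and Carleson [9] and Benedicks and Young [16]; Section 3 of [17] is a convenient summary. Given $\lambda<\log2$, one may choose $a_1<a_2<2$ close to $2$, and then $b_0$, so that for each $0<b<b_0$ a set of $a\in[a_1,a_2]$ of positive measure has two properties.

(i) The closure of $W^u(p)$, where $p$ is the fixed point near $x=1/2$, is an attractor. It is the support of an SRB measure $\mu$, which is Bernoulli and has exponential decay of correlations for Hölder functions.

(ii) The branch of $W^u(p)$ through $p$, and the next branch crossing $x=0$ (which lies in the image of the first), each contain a critical point. Its orbit $c$ has $|c_0|\le10b$. Its tangent to $W^u(p)$ is contracted to zero in forward time, and $|(v_{j+1},bv_j)|\ge e^{\lambda j}$ for all $j\ge0$.

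Take $\lambda$ with $e^\lambda\ge1.9$ and $(1+\sigma)\lambda>\log2$, and take $a_1\ge1.9$. The value of $b_0$ will be decreased as needed. Since $a_2<2$, the square $[-1,1+2b]^2$ is forward invariant for small $b$, and it contains the attractor.

The measure $\mu$ is admissible. Indeed, $W^s(p)$ contains a curve within $O(b)$ of a line $x_j=\text{const}$ which divides the square, and the support of $\mu$ has points on both sides. If almost every unstable manifold missed this curve, one side would be, up to a null set, a union of unstable manifolds with measure strictly between $0$ and $1$. Such sets belong to the Pinsker algebra (Theorem B of [15]), which is trivial for a Bernoulli measure.

The two critical orbits are tangencies. Let $f(x)=1-ax^2$. As $b\to0$, their pasts approach the backward $f$-orbits of $0$ with signs $+,+,+,\dots$ and $-,+,+,\dots$. At $a=2$ these are $0.71,0.38,0.56,\dots$ and $-0.71,0.92,0.20,0.63,\dots$, both converging to $1/2$. So $|c_j|\ge0.1$ for all $j<0$ when $a_1$ is near $2$ and $b$ is small. The inequality $|e_{j-1}|\le4|e_j|$ holds near $p$, and (9) preserves it up to $j=0$. We may therefore normalise $e_0=1$, and then
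$$|e_j|\le4^{|j|},\qquad|w_j|\le(4b)^{|j|}\qquad(j\le0).\tag{25}$$

Both tangencies are $\sigma$-regular. On $[-1,1]$, squaring shows that
$$|f'(x)|\sqrt{1-x^2}\le2\sqrt{1-f(x)^2}.$$
Since $a\le a_2<2$, one of $x$ and $f(x)$ is bounded away from $\pm1$. Iterating gives $|(f^T)'|\le C2^T$. Fixing $T$ large and then $b_0$ small, continuity gives $\|DF^T\|\le e^{(1+\sigma)\lambda T}$ on the square. Together with (ii), this proves (10). It also bounds $|V_j|$ from above uniformly in $b$, so the derivation of (18) gives constants independent of $a$ and $b$.

Finally we compute the signs in (11). Take any sequence of these parameters with $b\to0$ and $a$ convergent. For $j\ge0$ we have $c_j\to f^j(0)$ and $v_{j+1}\to D_j:=(f^j)'(1)$, so $|D_j|\ge1.9^j$ by (ii). Equation (9) reads $w_{j-1}+2ac_jw_j=bw_{j+1}$, whence $w_j\to1/D_j$. Also $c_{-1}\to\pm a^{-1/2}$, with opposite signs on the two branches. By (18), (25) and dominated convergence, $Q\to1$ and
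$$S(\tau)\to\Big(1-\frac1{2a}+\sum_{j\ge2}\frac1{D_j}\Big)\tau_a+a\Big(\pm\frac1{\sqrt a}+\sum_{j\ge2}\frac{f^{j-1}(0)}{D_j}\Big)\tau_b.\tag{26}$$
Each sum is at most $\sum_{j\ge2}1.9^{-j}<0.59$ in modulus, whereas $1-1/(2a)>0.73$ and $a^{-1/2}>0.70$.

For small $b$, then, $Q$ and the coefficient of $\tau_a$ are positive for both tangencies, while the coefficients of $\tau_b$ have opposite signs. Every nonzero $\tau$ with $\tau_a\le0$ destroys at least one of them. This is why minimising $a'$ alone also determines $b$. Since $\theta\in\mathcal A_N$, the error $\hat\theta_N-\theta$ lies in the cone $\tau_a\le0$. Apply (12) with $\kappa/2$ in place of $\kappa$, and take $b_0$ so small that $d<\kappa/4$. The exponent is then at least $1-\kappa$, which proves (8).

The criterion is not confined to small $b$. An ordinary homoclinic tangency of $p$ is $\sigma$-regular for every $\sigma>0$, with $\lambda=\log|\lambda_u|$. Suppose that $\mu$ is admissible, that $b$ is known, and that one such tangency is destroyed by lowering $a$. At sufficiently weak noise, the smallest accepted $a'$ on the line $b'=b$ then attains any given exponent below $1/(1+2d)$. This beats $1/2$ whenever $d<1/2$. At the values $a=1.4$, $b=0.3$ used in [1], the multipliers are about $-1.92$ and $0.156$, so $1/(1+2d)\approx0.59$. That figure is conditional, since the hypotheses have not been established at or near those values.

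The folds of an attractor thus carry more information about its parameters than moment methods extract. No estimator can beat $N^{-1/2}$ on every orbit, because an orbit resting at a fixed point yields an ordinary normal sample. Little is lost by trying, since (14) holds at every noise level. The main limitations are that $b_0$ and $\epsilon_0$ are not explicit, and that no efficient way to evaluate (6) is offered. Nor is the exponent in (8) shown to be optimal. The threshold $t_N$ ignores the fact that a useful template is rarely large, and exploiting this would require upper bounds on the measure of orbits that nearly follow a tangency.

---

[1] P. E. McSharry and L. A. Smith, Phys. Rev. Lett. **83**, 4285 (1999).

[2] L. A. Smith, M. C. Cuéllar, H. Du and K. Judd, Phys. Lett. A **374**, 2618 (2010); H. Du and L. A. Smith, Phys. Rev. E **86**, 016213 (2012).

[3] K. McGoff, S. Mukherjee, A. Nobel and N. Pillai, Ann. Statist. **43**, 1 (2015).

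[4] M. Wieck-Sosa and C. R. Shalizi, arXiv:2607.16035 (2026).

[5] V. F. Pisarenko and D. Sornette, Phys. Rev. E **69**, 036122 (2004).

[6] L. K. Chan and T. K. Mak, J. R. Stat. Soc. B **47**, 510 (1985); L. A. Stefanski, Commun. Stat. Theory Methods **18**, 4335 (1989).

[7] E. S. Hung, *Parameter Estimation in Chaotic Systems*, MIT AI Technical Report 1541 (1995).

[8] W. Horbelt and J. Timmer, Phys. Lett. A **310**, 269 (2003); D. A. Smirnov, V. S. Vlaskin and V. I. Ponomarenko, Phys. Lett. A **336**, 448 (2005).

[9] M. Benedicks and L. Carleson, Ann. Math. **133**, 73 (1991).

[10] P. Cvitanović, G. H. Gunaratne and I. Procaccia, Phys. Rev. A **38**, 1503 (1988); O. Biham and W. Wenzel, Phys. Rev. A **42**, 4639 (1990).

[11] M. Kuś, F. Haake and D. Delande, Phys. Rev. Lett. **71**, 2167 (1993).

[12] C. McDiarmid, in *Surveys in Combinatorics, 1989* (Cambridge University Press, 1989), p. 148.

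[13] S. J. Schreiber, J. Differential Equations **148**, 334 (1998); R. Sturman and J. Stark, Nonlinearity **13**, 113 (2000).

[14] P. Hartman, Bol. Soc. Mat. Mexicana **5**, 220 (1960).

[15] F. Ledrappier and L.-S. Young, Ann. Math. **122**, 509 (1985).

[16] M. Benedicks and L.-S. Young, Invent. Math. **112**, 541 (1993); Astérisque **261**, 13 (2000).

[17] J. F. Alves, M. Carvalho and J. M. Freitas, Ann. Inst. H. Poincaré Anal. Non Linéaire **27**, 595 (2010).
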